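# SHARP RATES OF QUANTUM TIME DECAY

Claude

*Autonomous unpublished manuscript*

We determine how fast a quantum particle leaves a bounded region when the potential is only known to be $O(|x|^{-\beta})$ with $\beta>1$. Away from zero energy the nonescape probability is $O(t^{1-2\beta})$ in every dimension, and this exponent is optimal. If low energies are admitted, the optimal bound for nonnegative potentials in three dimensions is $t^{-3}(\log t)^2$ when $\beta=2$, and no power bound holds when $\beta<2$.

&nbsp;

Let $H=-\Delta+V$ in $L^2(\mathbb R^n)$, where $V$ is real, measurable and satisfies
$$|V(x)|\le C\langle x\rangle^{-\beta},\qquad \langle x\rangle=(1+|x|^2)^{1/2},\quad \beta>1. \tag{1}$$
The nonescape probability of a state $\Psi$ for a bounded region $\Omega$ is $P(t)=\int_\Omega|e^{-itH}\Psi|^2dx$. We write $\|f\|_s=\|\langle x\rangle^sf\|$.

In [1], Amrein settled a dispute arising from [2] by appealing to the theorems of Rauch [3], Jensen and Kato [4] and Murata [5]. For $n=3$, sufficiently decaying $V$ and generic coupling constant, $P(t)=O(t^{-3})$ if $\Psi$ is orthogonal to the bound states and $\|\Psi\|_s<\infty$ for some $s>5/2$. He also noted that particular states decay faster. The later estimates of Goldberg [6] and of Beceanu and Goldberg [7] give the $t^{-3}$ law for all $\beta>2$ and $s>3/2$, provided zero is neither an eigenvalue nor a resonance.

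For slower decay, the sharp results known to us assume more about the tail of $V$, such as inverse square asymptotics [8,9] or bounds on derivatives [10]. The recent paper [11] allows rough potentials, but they must decay faster than every power. Under (1) alone, the standard argument uses slightly fewer than $\beta-1$ energy derivatives of the weighted resolvent (see [4] for integer orders). It gives $P(t)=O(t^{2-2\beta+\varepsilon})$ at positive energies. We gain a full power of $t$ over this bound, for every value of the coupling constant.

**Theorem 1.** *Let $n\ge1$, assume (1), and let $s>\beta-\frac12$. Let $\chi\in C^\infty(\mathbb R)$ vanish on $(-\infty,E_0]$ for some $E_0>0$ and be constant near $+\infty$. Then*
$$\|\langle x\rangle^{-s}e^{-itH}\chi(H)\langle x\rangle^{-s}\|\le Ct^{1/2-\beta}\qquad(t\ge1).$$
*In particular $P(t)=O(t^{1-2\beta})$ for $\Psi=\chi(H)f$ with $\|f\|_s<\infty$.*

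**Theorem 2.** *Let $n=3$, $0\le V\le C\langle x\rangle^{-2}$ and $s>3/2$. Then*
$$\|\langle x\rangle^{-s}e^{-itH}\langle x\rangle^{-s}\|\le Ct^{-3/2}\log t\qquad(t\ge2).$$
*In particular $P(t)=O(t^{-3}(\log t)^2)$ whenever $\|\Psi\|_s<\infty$.*

**Theorem 3.** *Let $f$ be the characteristic function of the unit ball. In each of the following cases there is a radial potential $0\le V\le\langle x\rangle^{-\beta}$ with the stated property.*

*(a) For $n\ge1$, $\beta>1$ and a nonzero $\Phi\ge0$ in $C_0^\infty(0,\infty)$:*
$$\limsup_{t\to\infty}\ t^{\beta-1/2}|\langle f,e^{-itH}\Phi(H)f\rangle|>0 .$$

*(b) For $n=3$, $\beta=2$ and a given positive function $\epsilon(t)\to0$:*
$$\limsup_{t\to\infty}\ \frac{t^{3/2}|\langle f,e^{-itH}f\rangle|}{\epsilon(t)\log t}=\infty .$$

*(c) For $n=3$ and $1<\beta<2$: the bound $\langle f,e^{-it(-\Delta+\lambda V)}f\rangle=O(t^{-a})$ fails for every $\lambda>0$ and every $a>0$.*

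When $\Omega$ is the unit ball, $|\langle f,e^{-itH}\Psi\rangle|^2\le\|f\|^2P(t)$. So both bounds on $P(t)$ are sharp, and the factor $\chi(H)$ cannot be omitted when $\beta<2$. At positive energies, the $t^{-3}$ bound holds for the whole class (1) exactly when $\beta\ge2$. The weight in Theorem 1 cannot be taken below $\beta-\frac12$: for $V=0$, test on $e^{-it\Delta}\varphi$ with $\varphi$ a Schwartz function, whose $\|\cdot\|_s$-norm is $O(t^s)$.

The rate $t^{1/2-\beta}$ is that of an echo produced by a single reflection at distance of order $t$. The difficulty lies in multiple scattering. The obvious bound for $m$ collisions at that distance is $t^{-m(\beta-1)}$, which is too large for many $m$ when $\beta$ is near 1. We show that the full outgoing wave is integrable in the retarded time, with a bound independent of the distance.

Several ingredients come from earlier work. In one dimension the gain reflects Plancherel's theorem for the reflection coefficient (compare [12]). Integrability of Fourier transforms of resolvents is the theme of [7], for Kato class potentials. Step 1 of Lemma 2 uses the $r^p$ multiplier of Dafermos and Rodnianski [13]. Counterexamples built on the first Born term appear in Goldberg and Visan [14].

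&nbsp;

We begin with resolvent bounds that are uniform in the potential. Fix $\gamma\in(1,2]$ and $A>0$. A bounded real $V$ is called *admissible* in either of two settings:

- (I) $|V|\le Aw^2$, where $w=\langle x\rangle^{-\gamma/2}$;
- (II) $n=3$, $\gamma=2$ and $0\le V\le Aw^2$, where $w=|x|^{-1}$.

The constants in Lemmas 1–3 do not depend on the choice of the admissible $V$. Let $1_R$ be the characteristic function of the ball $B_R$, and fix a smooth function $0\le\theta(r)\le1$ equal to 0 for $r\le1$ and to 1 for $r\ge2$. Put $G(z)=(H-z^2)^{-1}$ and $G_0(z)=(-\Delta-z^2)^{-1}$ for $z$ in
$$Q=\{1/8\le\operatorname{Re}z\le8,\ 0\le\operatorname{Im}z\le1\},$$
with boundary values from above when $z$ is real.

We use the following classical facts [15,16], in which $s>\frac12$.

- For $R,R'\ge1$ and $z\in Q$, $\|1_RG_0(z)1_{R'}\|\le C(RR')^{1/2}$.
- The operator $\langle x\rangle^{-s}G_0(z)\langle x\rangle^{-s}$ is compact and norm continuous on $Q$. The same is true of $G(z)$ for each fixed $V$ satisfying (1), and the positive spectrum of $H$ is absolutely continuous.
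- If $k>0$, $\|F\|_s<\infty$ and $\operatorname{Im}\langle F,G_0(k)F\rangle=0$, then $\|G_0(k)F\|_{s-1}<\infty$.

We also need a local estimate. If $(H-z^2)u=F+wg$ with $z\in Q$, then for $R\ge1$
$$\|1_R\nabla u\|+\|1_Rwu\|\le C(\|1_{2R}u\|+\|F\|+\|g\|). \tag{2}$$
To see this, multiply the equation by $(1-\theta(|x|/R))^2\bar u$ and integrate. Then use $V\ge-A$ and, in case (II), Hardy's inequality.

**Lemma 1.** *Let $V$ be admissible, $R,R'\ge1$, $z\in Q$, $0\le\eta\le1$, and let $f\in L^2$ have compact support. Then*
$$\|1_RG(z)1_{R'}\|\le C(RR')^{1/2}, \tag{3}$$
$$\int_{1/4}^4\|1_RG(k+i\eta)f\|^2dk\le CR\|f\|^2. \tag{4}$$
*If $V$ vanishes outside $B_R$, then for $1/4\le k\le4$ and all $m\ge0$*
$$\|1_R\,\partial_k^mG(k)\,1_R\|\le C_mR^{m+1}. \tag{5}$$

*Proof.* We first show that $\|wG(z)w\|\le C$. Otherwise there are admissible $V_j=w^2b_j$, nonreal $z_j\in Q$ and $u_j\in H^2$ with
$$(-\Delta+V_j-z_j^2)u_j=wg_j,\qquad\|wu_j\|=1,\qquad\|g_j\|\to0 .$$
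By (2), $u_j$ is bounded in $H^1_{\rm loc}$. Along a subsequence, $z_j\to z$, $b_j\to b$ weak-$*$, and $u_j\to u$ weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$. In case (II) the convergence also holds in $L^4_{\rm loc}$, and $w^2\in L^{4/3}_{\rm loc}$. Hence $(-\Delta+V-z^2)u=0$ with $V=w^2b$.

We have $\theta u_j=G_0(z_j)F_j$ with $\|F_j\|_{\gamma/2}$ bounded. By compactness, $\|w\theta(u_j-u)\|\to0$ and
$$\theta u=G_0(z)F,\qquad F=-\theta Vu-[\Delta,\theta]u,\qquad\|F\|_{\gamma/2}<\infty .$$
If $u$ were zero, this and (2) would give $\|wu_j\|\to0$. So $u\ne0$.

If $\operatorname{Im}z>0$, then $u\in H^1$ and $\int(|\nabla u|^2+V|u|^2)=z^2\|u\|^2$, which is impossible. If $z$ is real, testing the equation with $(1-\theta^2)\bar u$ gives $\operatorname{Im}\langle F,G_0(z)F\rangle=0$. The third fact above then improves the weight of $F$ by $\gamma-1$ at each application, so $u\in L^2$. By Kato's theorem [17], $u$ vanishes near infinity. Unique continuation in $\mathbb R^n\setminus\{0\}$ gives $u=0$, a contradiction.

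Let $w_1,w_2$ be any of the weights $w$ and $L^{-1/2}1_L$ with $L\ge1$. Then $\|w_1G_0(z)w_2\|\le C$. This follows from the free estimate by dyadic summation, together with (2) and duality near the origin. The identity $G=G_0-G_0VG_0+G_0VGVG_0$ now gives (3).

Let $\Pi$ be the spectral projection of $H$ for $[1/64,64]$. For the values $z=k+i\eta$ in (4), $G(z)(1-\Pi)$ is uniformly bounded. On the range of $\Pi$,
$$2zG(z)=(\sqrt H-z)^{-1}-(\sqrt H+z)^{-1},$$
and the last term is bounded. By (3), the spectral density of $\sqrt H\,\Pi$ between two factors $1_R$ has norm at most $CR$. Thus (4) follows from Kato's characterization of smooth operators [18].

For (5), put $(\Gamma(z)f)(\omega)=\hat f(z\omega)$, $\omega\in S^{n-1}$. Between compactly supported functions, $G_0(z)$ continues to $\operatorname{Im}z<0$ as
$$G_0(\bar z)^*+\pi iz^{n-2}\Gamma(\bar z)^*\Gamma(z).$$
For real $z=k$ this identity gives $\|\Gamma(k)w_1\|\le C$. Expanding $e^{(\operatorname{Im}z)\omega\cdot x}$ in monomials, we get $\|\Gamma(z)1_Rw_1\|\le Ce^{nR|\operatorname{Im}z|}$. Cauchy's estimate on circles of radius $1/(8R)$ therefore yields
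$$\|w_11_R\,\partial_k^mG_0(k)\,1_Rw_2\|\le C_mR^m .$$
Write $V=w_R^2b$ with $w_R=1_Rw$ and $|b|\le A$. Then
$$G=G_0-G_0w_R(1+bw_RG_0w_R)^{-1}bw_RG_0 .$$
The inverse equals $1-bw_RGw_R$ and is uniformly bounded. Leibniz's rule gives (5). ∎

&nbsp;

We come to the main estimate. Fix $\sigma$ with $\frac12<\sigma<\frac\gamma2$; then also $\sigma<1$ and $\sigma<\gamma-\frac12$. Fix $\kappa\in C_0^\infty(1/3,3)$ equal to 1 on $[1/2,2]$. Let $V$ be admissible and of compact support, and let $f$ be supported in $B_\rho$, with $\rho\ge1$ and $\|f\|=1$. Define
$$U(k)=\kappa(k)G(k)f,\qquad a(k,r,\omega)=r^{\frac{n-1}2}e^{-ikr}U(k,r\omega),$$
$$v(\tau,r,\omega)=(2\pi)^{-1/2}\int e^{-ik\tau}a(k,r,\omega)\,dk .$$
The variable $\tau$ is the retarded time of the associated wave equation. For $a$, $v$ and their derivatives, $|\cdot|$ and $(\cdot,\cdot)$ refer to $L^2(S^{n-1})$. A prime means $\partial_r$ and a dot means $\partial_\tau$. Put
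$$\nu_R(\tau)=\Big(\int_R^{2R}|v(\tau,r)|^2dr\Big)^{1/2}.$$

**Lemma 2.** *For $R\ge\rho$,*
$$\int\nu_R(\tau)\,d\tau\le C(R\rho)^{1/2}. \tag{6}$$
*If moreover $V$ vanishes outside $B_{2R}$, then for $L\ge R$ and all $m$,*
$$\int_{|\tau|\ge L}\nu_R(\tau)\,d\tau\le C_mR^{1/2}\rho^\sigma(R/L)^m. \tag{7}$$

*Proof.* For $r>\rho$ the equation $(H-k^2)U=0$ becomes
$$2\dot v'-v''-r^{-2}\Delta_\omega v+qv=0,\qquad q=V+\frac{(n-1)(n-3)}{4r^2}, \tag{8}$$
and $|q|\le Cr^{-\gamma}$. Put $D=|v'|^2+r^{-2}|\nabla_\omega v|^2$. By (4), (2) and Plancherel's theorem,
$$\int\nu_R^2\,d\tau\le CR,\qquad\int\|U(k)\|^2_{H^1(B_{2\rho})}dk\le C\rho,\qquad\int\!\!\int_\rho^{2\rho}D\,dr\,d\tau\le C\rho. \tag{9}$$

We have $U=\kappa G_0(k)F(k)$, where $F=f-VG(k)f$ has fixed compact support and is smooth in $k$ by (5). So $U$ is smooth in $k$ with values in $H^2_{\rm loc}$. The asymptotic expansion of the free Green's function shows that, for every $m$ and $r\to\infty$,
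$$\partial_k^ma=O(1),\qquad\nabla_\omega\partial_k^ma=O(1),\qquad\partial_k^ma'=O(r^{-2}).$$
These bounds are not uniform in $V$. They serve only to justify the integrations by parts below and to show that the quantities $M$, $J$, $S$ are finite.

Let $d_h(\tau)=|e^{ih\tau}-1|^2$ and $\delta_ha(k)=a(k+h)-a(k)$, and set
$$X(h,R)=\frac1R\int d_h\,\nu_R^2\,d\tau=\frac1R\int\!\!\int_R^{2R}|\delta_ha|^2dr\,dk .$$
Let $M$ be the smallest number $\ge1$ such that $X(h,R)\le M^2(\rho h)^{2\sigma}$ for all $h>0$ and $R\ge\rho$. Taking $h=1/L$ gives
$$\int_{L\le|\tau|\le2L}\nu_R^2\,d\tau\le CRM^2(\rho/L)^{2\sigma}. \tag{10}$$
Apply the Schwarz inequality with (9) on $|\tau|\le\rho M^{1/\sigma}$, and with (10) on the dyadic intervals beyond. Since $\sigma>\frac12$,
$$\int\nu_R\,d\tau\le C(R\rho)^{1/2}M^{1/(2\sigma)}. \tag{11}$$

We shall prove that
$$X(h,R)\le CY,\qquad\text{where } Y=(\rho h)^{2\sigma}M^{1/\sigma}. \tag{12}$$
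This gives $M^2\le CM^{1/\sigma}$, hence $M\le C$ because $1/\sigma<2$. By (9) it suffices to treat $h\le1/(12\rho)$.

*Step 1: the outgoing derivatives.* We claim that
$$J:=\int\!\!\int_\rho^\infty r^{2\sigma-1}D\,dr\,d\tau\le C\rho^{2\sigma}M^{1/\sigma}. \tag{13}$$
Let $\varphi(r)=\theta(r/\rho)r^{2\sigma}$. Take the real part of the scalar product of (8) with $\varphi v'$, and integrate over $r>\rho$ and $\tau<\tau_0$. The result is
$$\int\varphi|v'(\tau_0)|^2dr+\frac12\iint\Big[\varphi'|v'|^2+\Big(\frac{2\varphi}r-\varphi'\Big)\frac{|\nabla_\omega v|^2}{r^2}\Big]=-\operatorname{Re}\iint\varphi\,(qv,v').$$
For $r\ge2\rho$ the square bracket is at least $(2-2\sigma)r^{2\sigma-1}D$. The region $r\le2\rho$ contributes $O(\rho^{2\sigma})$ by (9).

Let $S^2=\sup_\tau\int\varphi|v'|^2dr$. By (11) and $\sigma+\frac12<\gamma$, the right side is at most
$$CS\sum_{R=\rho,2\rho,4\rho,\dots}R^{\sigma-\gamma}\int\nu_R\,d\tau\le CS\rho^\sigma M^{1/(2\sigma)}.$$
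Thus $S^2+J\le C\rho^{2\sigma}+CS\rho^\sigma M^{1/(2\sigma)}$, which proves (13). In particular $h^{2\sigma}J\le CY$.

*Step 2: the range $\rho\le R\le1/h$.* Fix a smooth function $\ell(x)$ with $\ell=|x|$ outside $B_1$ and $0\le\ell\le1$ in $B_1$. Let $z=k+ih$, let $k_1$ be $k$ or $k+h$, and put $\zeta=z-k_1$. A direct computation gives
$$(H-z^2)\,e^{i\zeta\ell}U(k_1)=e^{i\zeta\ell}\big[\kappa(k_1)f+\zeta\,\Xi\big],$$
$$\Xi=\big[-2i\big(\nabla\ell\cdot\nabla+\tfrac12\Delta\ell-ik_1\big)+\zeta(|\nabla\ell|^2-1)\big]U(k_1).$$
Outside $B_1$ we have $\Xi=-2ir^{-(n-1)/2}e^{ik_1r}a'(k_1)$. Hence the $L^2(dk\,dx)$-norm of $\Xi$ is at most $C\rho^{1/2}$ on $B_\rho$, by (9). On a shell $R'\le|x|\le2R'$ with $R'\ge\rho$ it is at most $CR'^{\,1/2-\sigma}J^{1/2}$.

Since $|e^{i\zeta\ell}|=e^{-h\ell}$, the function $e^{i\zeta\ell}U(k_1)$ lies in $H^2$. We may therefore apply $G(z)$ and subtract the identities for the two values of $k_1$. On the left we obtain $e^{iz\ell}\delta_h(e^{-ik\ell}U)$, and $|e^{iz\ell}|\ge e^{-2}$ on $B_{2R}$. On the right, the terms containing $f$ are
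$$G(z)\big[(\delta_h\kappa)(k)f_1+\kappa(k)f_2\big],\qquad f_1=e^{-(1+i)h\ell}f,\quad f_2=e^{-h\ell}(e^{-ih\ell}-1)f .$$
The functions $f_1,f_2$ do not depend on $k$, and $\|f_1\|\le1$, $\|f_2\|\le h\rho$. We estimate these terms by (4) and the terms containing $\Xi$ by (3). Since $\sigma<1$,
$$X(h,R)^{1/2}\le Ch\rho+ChJ^{1/2}\sum_{R'=\rho,2\rho,4\rho,\dots}R'^{\,1-\sigma}e^{-hR'}\le C(h\rho+h^\sigma J^{1/2}).$$
This is (12) for $R\le1/h$.

*Step 3: the range $R\ge1/h$.* Consider the weighted energy flux
$$N(r)=\int d_h\big[|\dot v|^2-\operatorname{Re}(v',\dot v)\big]d\tau .$$
Take the real part of the scalar product of (8) with $d_h\dot v$ and integrate in $\tau$. As $q$ is real and independent of $\tau$,
$$N'(r)=\frac12\int\dot d_h\,\big[D+(qv,v)\big]d\tau .$$
Since $|\dot d_h|\le2h$ and $2\sigma<\gamma$, (9) and (13) give
$$\int_{1/h}^\infty|N'(r)|\,dr\le h^{2\sigma}J+Ch^\gamma\le CY. \tag{14}$$

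We compare $X(h,R)$ with the mean value $\overline N_R$ of $N$ over $[R,2R]$. First,
$$\tfrac12|\dot v|^2-\tfrac12|v'|^2\le|\dot v|^2-\operatorname{Re}(v',\dot v)\le\tfrac32|\dot v|^2+\tfrac12|v'|^2,$$
and the mean value of $\int d_h|v'|^2d\tau$ is at most $4R^{-2\sigma}J\le CY$. Secondly,
$$\int d_h|\dot v|^2d\tau=\int|k\,\delta_ha+h\,a(k+h)|^2dk .$$
Here $1/4\le k\le3$ on the support of the integrand, and the mean value of $h^2\int|a|^2dk$ is at most $Ch^2\le CY$. Consequently, for some $c>0$ and all $R\ge1/h$,
$$cX(h,R)-CY\le\overline N_R\le CX(h,R)+CY .$$
Step 2 gives $\overline N_{1/h}\le CY$. By (14), $\overline N_R\le CY$ for all $R\ge1/h$. This completes the proof of (12).

Thus $M\le C$, and (11) becomes (6). Under the hypothesis of (7), (5) gives $\|\tau^m\nu_R\|_{L^2}\le C_mR^{m+1}$. Together with (10),
$$\int_{L\le|\tau|\le2L}\nu_R\,d\tau\le C_m(RL)^{1/2}\min\big\{(\rho/L)^\sigma,\ R^{1/2}(R/L)^m\big\}.$$
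Replace the minimum by the geometric mean with exponents $1-p$ and $p=\frac{2\sigma-1}{2\sigma+1}$. Since $\sigma(1-p)=\frac{1+p}2$ and $R\le L$, the result is at most $C_mR^{1/2}\rho^\sigma(R/L)^{mp}$. As $m$ is arbitrary, dyadic summation gives (7). ∎

&nbsp;

We now return to the Schrödinger evolution, first in a fixed band of energies.

**Lemma 3.** *Let $V$ be admissible, with $|V(x)|\le\mu|x|^{-\beta}$ for $|x|\ge1$, where $\beta>1$. Let $\Phi$ be smooth and supported in $[1/4,4]$, and let $s>0$, $0<\varepsilon<1$. Then for $t\ge1$*
$$|\langle g,e^{-itH}\Phi(H)f\rangle|\le C\mu t^{\frac12-\beta}\|f\|_{\gamma/2}\|g\|_{\gamma/2}+Ct^{-(1-\varepsilon)s}\big(\|f\|_s\|g\|+\|f\|\|g\|_s\big), \tag{15}$$
*with $C$ independent of $\mu$.*

*Proof.* The parts of $f$ and $g$ outside the ball of radius $R_0=t^{1-\varepsilon}$ are covered by the last term. Split the remaining parts into the unit ball and $O(\log 2t)$ dyadic shells. Since $\sigma<\gamma/2$, it suffices to prove the bound
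$$C\mu(\rho\rho')^\sigma t^{1/2-\beta}+C_mt^{-m}\qquad\text{for all }m, \tag{16}$$
for unit vectors $f,g$ supported in $B_\rho,B_{\rho'}$, where $1\le\rho,\rho'\le R_0$.

Put $R_j=2^jR_0$ and $V_j=1_{R_j}V$, and let $H_j$, $G_j$ be the corresponding operators. Then $e^{-itH_j}\Phi(H_j)\to e^{-itH}\Phi(H)$ in norm. By Stone's formula it is enough to bound by (16), uniformly in $j$ and for both signs, integrals of the form
$$I_j=\int e^{\pm itk^2}\vartheta(k)\langle g,G_j(k)f\rangle\,dk,$$
with $\vartheta$ smooth and supported in $[1/2,2]$. Integration by parts and (5) give $|I_0|\le C_mR_0(R_0/t)^m$, which decays faster than every power of $t$.

Let $R=R_j$. Let $v,\nu_R$ be the functions of Lemma 2 for the pair $(V_{j+1},f)$, and $\tilde v,\tilde\nu_R$ those for $(V_j,\bar g)$. The resolvent equation and the symmetry of the kernel of $G_j$ give
$$\langle g,(G_{j+1}-G_j)f\rangle=-\int_{R\le|x|\le2R}V\,(G_j\bar g)(G_{j+1}f)\,dx .$$
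Therefore
$$I_{j+1}-I_j=-\frac1{2\pi}\iint d\tau\,d\tilde\tau\int_R^{2R}dr\ \Lambda(2r+\tau+\tilde\tau)\int_{S^{n-1}}V\,v(\tau)\,\tilde v(\tilde\tau)\,d\omega,$$
where $\Lambda(y)=\int e^{\pm itk^2+iky}\vartheta(k)dk$. We have $|\Lambda(y)|\le Ct^{-1/2}$ for all $y$, and $|\Lambda(y)|\le C_mt^{-m}$ for $|y|\le t/2$. The integral of the modulus of $Vv\tilde v$ over $r$ and $\omega$ is at most $\mu R^{-\beta}\nu_R(\tau)\tilde\nu_R(\tilde\tau)$.

If $R\ge t/16$, we apply (6) to both factors. If $R<t/16$, then $|2r+\tau+\tilde\tau|>t/2$ forces $|\tau|\ge t/8$ or $|\tilde\tau|\ge t/8$. In that region we apply (7) to one factor and (6) to the other. Elsewhere we use (6) and the rapid decay of $\Lambda$. In all cases
$$|I_{j+1}-I_j|\le C_m\,\mu(\rho\rho')^\sigma t^{-1/2}R_j^{1-\beta}\min\{1,R_j/t\}^m .$$
Summing over $j$ with $m>\beta-1$ gives (16). ∎

*Proof of Theorem 1.* Take $\gamma=\min\{\beta,2\}$, so that $\gamma/2<s$. Choose $\varepsilon<\frac12$ with $(1-\varepsilon)s\ge\beta-\frac12$. Choose a smooth $\Phi\ge0$ supported in $[1/4,4]$ with $\sum_K\Phi(E/K^2)=1$ for $E>0$, where $K$ runs over the integer powers of 2. Then
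$$\chi(E)=\sum_{K\ge K_0}\Phi_K(E/K^2),\qquad\Phi_K(E)=\chi(K^2E)\Phi(E),$$
for some $K_0>0$, and only finitely many different functions $\Phi_K$ occur.

The unitary dilation $f\mapsto K^{-n/2}f(\cdot/K)$ transforms $H$ into $K^2(-\Delta+V_K)$, where $V_K=K^{-2}V(\cdot/K)$. For $K\ge K_0$ it increases $\|\cdot\|_s$ by a factor at most $CK^s$. The $V_K$ are admissible of type (I) with a common $A$, and we may take $\mu=CK^{\beta-2}$.

We may assume $K_0^2t\ge1$. Applying (15) at time $K^2t$ bounds the $K$-th term by
$$C\big(K^{\gamma-\beta-1}+K^{-(1-2\varepsilon)s}\big)\,t^{1/2-\beta}\|f\|_s\|g\|_s .$$
The sum over $K$ converges. ∎

*Proof of Theorem 2.* We use the same partition of unity. The sum of the terms with $K>1$ is $O(t^{-3/2})$ by Theorem 1.

For $K\le1$ the potentials $V_K$ are admissible of type (II) with a common $A$. Apply Lemma 3 with $\beta=2$, $\mu=A$, $(1-\varepsilon)s\ge3/2$ and the function $\tilde\Phi(E)=e^{2E}\Phi(E)$. For $K^2t\ge1$ this gives
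$$\|\langle Kx\rangle^{-s}e^{-itH}\tilde\Phi(H/K^2)\langle Kx\rangle^{-s}\|\le C(K^2t)^{-3/2}.$$
Since $V\ge0$, the kernel of $e^{-H/K^2}$ is dominated by the free heat kernel. We also have $\langle Kx\rangle^s\le C\langle K(x-y)\rangle^s+C|Ky|^s$. Young's inequality then gives
$$\|\langle Kx\rangle^se^{-H/K^2}f\|\le CK^{3/2}\|f\|_{L^1}+CK^s\|f\|_s\le CK^{3/2}\|f\|_s. \tag{17}$$
Now $\Phi(H/K^2)=e^{-H/K^2}\tilde\Phi(H/K^2)e^{-H/K^2}$. So each of the $O(\log t)$ terms with $t^{-1/2}\le K\le1$ contributes at most $CK^3(K^2t)^{-3/2}=Ct^{-3/2}$.

What remains is a function of $H$ bounded by 1 and supported in $[0,4/t]$. Its matrix element is at most $e^8\|e^{-tH}f\|\,\|e^{-tH}g\|$. By (17) with $K=t^{-1/2}$, this is at most $Ct^{-3/2}\|f\|_s\|g\|_s$. ∎

&nbsp;

It remains to construct the examples.

*Proof of Theorem 3 (a), (b).* In case (b), take a real $\Phi\in C_0^\infty(\mathbb R)$ equal to 1 near 0. By Theorem 1, inserting $\Phi(H)$ changes the matrix element by $O(t^{-3/2})$. This is harmless, because we may enlarge $\epsilon(t)$ so that $\epsilon(t)\log t\to\infty$. In both cases put $F_V(t)=\langle f,e^{-itH}\Phi(H)f\rangle$.

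Write $\Phi$ as a Fourier integral and use the Dyson expansion. For bounded real $W$ and $t\ge1$ this gives
$$|\partial_\lambda^mF_{V+\lambda W}(t)|\le C_m(t\|W\|_\infty)^m, \tag{18}$$
with $C_m$ independent of $V$. Let $m\ge2$. Taylor's formula and the equivalence of norms on polynomials of degree less than $m$ imply
$$\max_{0\le\lambda\le1}|F_{V+\lambda W}(t)|\ge c_m\big|\partial_\lambda F_{V+\lambda W}(t)|_{\lambda=0}\big|-C_m(t\|W\|_\infty)^m. \tag{19}$$

Let $V,W\ge0$ be bounded, radial and of compact support, and put $u=G(k)f$. By Stone's formula the derivative in (19) equals $-\int WT_t\,dx$, where
$$T_t(x)=\frac1{\pi i}\int_0^\infty e^{-itk^2}k\,\Phi(k^2)\big[u(k,x)^2-\overline{u(k,x)}^{\,2}\big]dk .$$
For large $r=|x|$ we have $u=r^{-(n-1)/2}e^{ikr}(\alpha(k)+O(1/r))$, and the last factor may be differentiated in $k$.

In case (b) the error term vanishes. Moreover $V\ge0$ has neither an eigenvalue nor a resonance at zero. So $\alpha$ extends smoothly to $\mathbb R$ with $\alpha(-k)=\overline{\alpha(k)}$, and $T_t$ becomes a single integral over $\mathbb R$. Also $\alpha(0)>0$, because the zero energy Green's function is positive.

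In case (a) let $Z_t=\{k_1t\le r\le k_2t\}$, where $0<k_1<k_2$ and $\operatorname{supp}\Phi\subset[k_1^2,k_2^2]$. In case (b) let $Z_t=\{t^{2/3}\le r\le t^{5/6}\}$. For fixed $V$, stationary phase gives, uniformly on $Z_t$,
$$r^{n-1}|T_t(x)|=(\pi t)^{-1/2}\big[k\,\Phi(k^2)|\alpha(k)|^2+O(1/t)\big],\qquad k=r/t .$$

In case (a), Green's formula gives $|S^{n-1}|\,k|\alpha(k)|^2=\operatorname{Im}\langle f,G(k)f\rangle$. Hence
$$\int k\,\Phi(k^2)|\alpha(k)|^2dk\ge c\langle f,\Phi(H)f\rangle .$$
Since $\langle f,\Phi(-\Delta)f\rangle>0$, this has a fixed positive lower bound when $\|V\|_\infty$ is small. Thus for $t\ge t_0(V)$,
$$\int_{Z_t}\langle x\rangle^{-\beta}|T_t|\,dx\ \ge\ \begin{cases}c\,t^{1/2-\beta}&\text{in case (a), with }c>0\text{ independent of }V,\\ c_V\,t^{-3/2}\log t&\text{in case (b), with }c_V>0.\end{cases} \tag{20}$$

Let $W$ equal $\langle x\rangle^{-\beta}$ on the part of $Z_t$ where one of the four functions $\pm\operatorname{Re}T_t$, $\pm\operatorname{Im}T_t$ is positive, and zero elsewhere. For one of the four choices, $|\int WT_t\,dx|$ is at least a quarter of the integral in (20). Furthermore $t\|W\|_\infty$ is $O(t^{1-\beta})$ in case (a) and $O(t^{-1/3})$ in case (b). So the last term of (19) is negligible for a fixed large $m$. For every large $t$ there is therefore $\lambda\in[0,1]$ such that $|F_{V+\lambda W}(t)|$ obeys the lower bound in (20), with smaller constants.

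Start from $V^{(0)}=0$ and define $V^{(j)}=V^{(j-1)}+\lambda_jW_j$ by this construction at a time $t_j\ge j$. Take $t_j$ so large that:

- $Z_{t_j}$ is disjoint from the support of $V^{(j-1)}$;
- adding $\lambda_jW_j$ changes $F(t_i)$ by at most $2^{-j}|F_{V^{(i)}}(t_i)|$ for each $1\le i<j$, which is possible by (18) with $m=1$;
- in case (a), $\|V^{(j)}\|_\infty$ stays small, and in case (b), $c_{V^{(j-1)}}\ge j\,\epsilon(t_j)$.

Then $V=\sum_j\lambda_jW_j$ satisfies $0\le V\le\langle x\rangle^{-\beta}$ and $|F_V(t_j)|\ge\frac12|F_{V^{(j)}}(t_j)|$ for all $j$. This proves (a) and (b). ∎

*Proof of Theorem 3 (c).* Let $R_1=2$ and $R_j=\exp(R_{j-1}^2)$. Put $V=\langle2R_j\rangle^{-\beta}$ for $R_j\le r\le2R_j$, and $V=0$ elsewhere. Fix $\lambda>0$, take $j$ large, and write $R=R_j$.

Let $y\ge0$ be the normalized Dirichlet ground state of $-d^2/dr^2+\lambda V$ on $(0,2R)$, with eigenvalue $E$. Since $V=0$ on $(R/2,R)$, we have $0<E\le4\pi^2R^{-2}$. On $[R,2R]$ the function $y$ is therefore a multiple of $\sinh p(2R-r)$, with $cR^{-\beta/2}\le p\le1$. It is decreasing there, and $y$, $y'$ are $O(e^{-pR})$ on $[2R-2,2R]$.

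On $[0,R]$, the inequality $y''\le\lambda Vy$ and Gronwall's lemma give
$$y(r)\le y'(0)\,r\exp\Big(\lambda\int_0^Rr'V(r')\,dr'\Big)\le y'(0)\,R\,e^{2\lambda R_{j-1}}\le y'(0)R^2 .$$
Normalization then forces $y'(0)\ge R^{-3}$. On $[0,1]$ we have $y=y'(0)E^{-1/2}\sin(E^{1/2}r)$.

Let $\psi(x)=\theta(2R-r)\,y(r)/r$, extended by zero. The preceding bounds give
$$\|\psi\|\le C,\qquad\langle f,\psi\rangle\ge cR^{-3},\qquad\|(-\Delta+\lambda V-E)\psi\|\le\delta^2,$$
where $\delta=C\exp(-cR^{1-\beta/2})$.

Let $\mu_f$ be the spectral measure of $f$ for $-\Delta+\lambda V$, and let $I=[E-\delta,E+\delta]$. Then $\langle f,\psi\rangle\le C\mu_f(I)^{1/2}+C\delta$, so $\mu_f(I)\ge cR^{-6}$. On the other hand, if $\hat\mu_f(t)=O(|t|^{-a})$ for some $0<a<1$, the Fejér kernel gives
$$\mu_f(I)\le C\delta\int_{|t|\le1/\delta}|\hat\mu_f(t)|\,dt\le C\delta^a .$$
Since $\beta<2$, these two bounds are incompatible as $j\to\infty$. ∎

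&nbsp;

<u>References</u>

[1] W.O. Amrein, *Controversy about quantum time decay*, preprint UGVA-DPT 2001/03-1094 (2001).

[2] G. García-Calderón, J.L. Mateos and M. Moshinsky, Phys. Rev. Lett. **74**, 337 (1995).

[3] J. Rauch, Comm. Math. Phys. **61**, 149 (1978).

[4] A. Jensen and T. Kato, Duke Math. J. **46**, 583 (1979).

[5] M. Murata, J. Funct. Anal. **49**, 10 (1982).

[6] M. Goldberg, Geom. Funct. Anal. **16**, 517 (2006).

[7] M. Beceanu and M. Goldberg, Comm. Math. Phys. **314**, 471 (2012).

[8] X.P. Wang, Ann. Inst. Fourier **56**, 1903 (2006).

[9] J. Martorell, J.G. Muga and D.W.L. Sprung, arXiv:0709.2685 (2007).

[10] A. Jensen, E. Mourre and P. Perry, Ann. Inst. H. Poincaré Phys. Théor. **41**, 207 (1984).

[11] A. Larraín-Hubach, J. Shapiro and G. Vodev, arXiv:2604.09936 (2026).

[12] X. Zhou, Comm. Pure Appl. Math. **51**, 697 (1998).

[13] M. Dafermos and I. Rodnianski, in *XVIth International Congress on Mathematical Physics*, World Scientific, p. 421 (2010).

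[14] M. Goldberg and M. Visan, Comm. Math. Phys. **266**, 211 (2006).

[15] S. Agmon, Ann. Scuola Norm. Sup. Pisa (4) **2**, 151 (1975).

[16] S. Agmon and L. Hörmander, J. Analyse Math. **30**, 1 (1976).

[17] T. Kato, Comm. Pure Appl. Math. **12**, 403 (1959); see also M. Reed and B. Simon, *Methods of Modern Mathematical Physics IV*, §XIII.13, Academic Press (1978).

[18] T. Kato, Math. Ann. **162**, 258 (1966).
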